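\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\title{Uniqueness in law for stochastic heat equations\\ driven by stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
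\maketitle

\begin{abstract}
We establish existence and uniqueness in law for systems of stochastic heat equations on a cube with multiplicative $\alpha$-stable noise, $\alpha\in(1,2)$. The coefficients are bounded and H\"older continuous of an arbitrarily small order, and the noise coefficient is uniformly invertible. The noise is either the canonical $\alpha$-stable cylindrical L\'evy process or an $\alpha$-stable space-time white noise with any non-degenerate spectral measure. All dimensions in which the linear equation has a random field solution are covered. The proof rests on a Schauder estimate for a finite-dimensional approximation, uniform in the mesh.
\end{abstract}

\section{Introduction}

An ordinary differential equation perturbed by non-degenerate noise has a unique law even if its coefficients are far from Lipschitz. For Brownian noise this is the theory of Stroock and Varadhan \cite{SV}; for stable noise see, for instance, Bass and Chen \cite{BC}. It is natural to ask whether the same holds for partial differential equations with stable noise. Two such noises are in use, and for both the known uniqueness results require either Lipschitz coefficients or a special structure.

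The semigroup approach uses the canonical $\alpha$-stable cylindrical L\'evy process. Kosmala and Riedle \cite{KR} gave the first existence and uniqueness theorem for multiplicative noise of this kind. Bod\'o, T\'ybl and Riedle \cite{BTR} relaxed the assumptions, and Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} recently treated arbitrary cylindrical L\'evy processes. In these works the noise coefficient is Lipschitz and takes values in the Hilbert--Schmidt operators. The latter condition excludes multiplication by a function of the solution.

The random field approach uses stable space-time white noise. Lipschitz coefficients were studied by Balan \cite{Balan} and Chong \cite{Chong}, and power functions by Mueller \cite{Mueller} and Mytnik \cite{Mytnik}. For $\alpha\in(1,2)$, the uniqueness results beyond the Lipschitz case concern scalar equations in dimension one, noise without negative jumps, and restricted ranges of exponents. Yang and Zhou \cite{YZ} obtained pathwise uniqueness for monotone H\"older coefficients, and Maitra \cite{Maitra} obtained uniqueness in law for certain powers by duality. For symmetric noise on an interval, Jim\'enez \cite{Jimenez} recently constructed weak solutions with continuous coefficients and left uniqueness open.

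In this work we answer the question for both noises and for every H\"older exponent. We consider the system
\begin{equation}\label{eq:SHE}
\partial_t u(t,x)=\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot L(t,x),\qquad t>0,\ x\in[0,1]^d,
\end{equation}
where $u$ takes values in $\R^k$. If $b$ and $\sigma$ are bounded and H\"older continuous of some positive order and $\sigma^{-1}$ is bounded, then \eqref{eq:SHE} has a weak solution, and its law is unique. The law also depends in a Lipschitz way on the initial condition and on perturbations of the coefficients. We need no monotonicity and no sign condition on the jumps, and the range of dimensions is optimal. The exact statement is Theorem \ref{th:main}.

The closest earlier results are for Gaussian white noise in dimension one. There, pathwise uniqueness holds for H\"older exponents above $3/4$ by Mytnik and Perkins \cite{MP}, and at $3/4$ by Li, Xiong and Yang \cite{LXY}. For smaller exponents and a degenerate coefficient even uniqueness in law fails, by Mueller, Mytnik and Perkins \cite{MMP}. Uniqueness in law under non-degeneracy was studied by Bass and Perkins \cite{BP} for smoothing coefficients. For coefficients acting pointwise, Han went below $3/4$ in \cite{Han1}, and in \cite{Han2} reached every positive exponent for the scalar equation without drift on the one-dimensional torus. Two basic features of the Gaussian equation are missing in \eqref{eq:SHE}. There is no Cameron--Martin theorem for the noise, and the solution is unbounded after each of the densely many jumps.

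We divide space-time into small cells and compare an arbitrary weak solution with an Euler scheme for the forcing in these cells. As in the weak error analysis of Talay and Tubaro \cite{TT}, the comparison uses the value function of the scheme. The main task is a bound on this function which does not depend on the mesh. We obtain it by freezing the coefficients at every scale, in the manner of Campanato \cite{Campanato}. The combination of freezing with finite differences of high order is familiar from work on densities, such as Debussche and Fournier \cite{DF}. The following points make the argument work in infinite dimensions.
\begin{itemize}
\item[(a)] Regularity is needed in only one cell at a time. If $M$ bounds a suitable norm of the value function in each single coordinate, then changing the coefficients changes an expectation by at most a constant times $M$ times the $L^1$-norm of the change. Freezing in a small box therefore costs $M$ times the volume of the box times the oscillation of the coefficients.
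\item[(b)] Seen from a distance, the noise in a small box acts only through finitely many polynomial moments, up to an error of arbitrarily high order. This is the principle of multipole expansions \cite{GR}. After freezing, these moments have a smooth joint density, which replaces the Cameron--Martin theorem.
\item[(c)] We freeze along the heat flow of the present state. The oscillation is then small in the mean, uniformly in the state. By (a) this suffices, so the unboundedness of the solution does no harm.
\item[(d)] A jump of the canonical noise affects all cells at once. It is, however, a Gaussian vector given its size. Gaussian interpolation separates the cells, and the jump itself supplies the additional smoothing that is needed.
\end{itemize}

Section \ref{se:prel} introduces the two noises and the grid. Section \ref{se:moments} contains moment estimates and a bound on the discretisation error. Section \ref{se:aux} provides lemmas on finite differences and on the moments of the noise. In Section \ref{se:SHE} we state and prove the main result.

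\section{Preliminaries}\label{se:prel}

Let $\alpha\in(1,2)$, $d,k\in\N$ and $D=[0,1]^d$. The Laplacian on $D$ carries periodic, Dirichlet or Neumann boundary conditions and acts on each component. We write $\dist$ for the distance on the torus in the periodic case, and for the Euclidean distance otherwise. The heat kernel $G_t(x,x')$ is symmetric. By the method of images, for all $i$ and all multi-indices $\mu$,
\begin{equation}\label{eq:kernel}
|\partial_t^i\partial_{x'}^\mu G_t(x,x')|\le C\,t^{-(d+2i+|\mu|)/2}\exp\big(-\dist(x,x')^2/(8t)\big)
\end{equation}
for $t$ in bounded intervals.

On a filtered probability space satisfying the usual conditions, we consider two noises $L$. Both are adapted and have increments independent of the past.

\emph{The white noise.} Let $\lambda$ be a finite measure on the unit sphere of $\R^k$ whose support spans $\R^k$. Put $\nu(\mathrm dz)=\rho^{-1-\alpha}\ud\rho\,\lambda(\mathrm de)$ for $z=\rho e$. Then
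\[
L(\mathrm dt,\mathrm dx)=\int_{\R^k} z\,\tilde{\mathcal N}(\mathrm dt,\mathrm dx,\mathrm dz),
\]
where $\tilde{\mathcal N}$ is a compensated Poisson random measure with intensity $\mathrm dt\ud x\,\nu(\mathrm dz)$. This includes symmetric and one-sided noise, isotropic noise, and noise with independent components.

\emph{The canonical noise.} Here $L$ is a cylindrical L\'evy process on $L^2(D;\R^k)$ with $\E[e^{iL(t)h}]=\exp(-t\|h\|^\alpha)$. Let $\nu_0(\mathrm dr)=c_\alpha r^{-1-\alpha/2}\ud r$, normalised by $\int_0^\infty(1-e^{-r\tau/2})\,\nu_0(\mathrm dr)=\tau^{\alpha/2}$. Then $L$ has the law of $W(S(\cdot))$, where $W$ is a cylindrical Brownian motion and $S$ is an independent subordinator with L\'evy measure $\nu_0$.

For a predictable field $w$ with values in $\R^{n\times k}$, the symbol $\iint w\ud L$ denotes the integral of the operators $h\mapsto\int_Dw(t,x)h(x)\ud x$ in the sense of \cite{BR}. By \cite{BTR}, the integral process is a purely discontinuous local martingale, and its jumps are compensated by the image of the cylindrical L\'evy measure. At time $t$ this image is the mixture of centred Gaussian laws with covariance $r\int_Dww^\top(t,x)\ud x$ with respect to $\nu_0(\mathrm dr)$.

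To treat the two noises together, put $q=\alpha$ for the white noise and $q=2$ for the canonical noise. Define
\[
H:=\frac2\alpha-d\Big(1-\frac1q\Big),\qquad
\nn{w}:=\Big(\int_0^\infty\|w(t,\cdot)\|_{L^q(D)}^\alpha\ud t\Big)^{1/\alpha}.
\]
We always assume $H>0$. This means $\alpha<1+2/d$ for the white noise and $\alpha<4/d$ for the canonical noise; in the latter case $d\le3$. Note that $H<2$ and $d+H=2/\alpha+d/q$. By \eqref{eq:kernel},
\begin{equation}\label{eq:kernelnorm}
\nn{(t,x')\mapsto G_t(x,x')\1_{\{t\le R^2\}}}\le CR^H .
\end{equation}

A number is called dyadic if it is of the form $2^{-i}$ with $i\in\N$. Fix a dyadic mesh $\eps$, put $t_j=j\eps^2$, and partition $D$ into cubes $Q$ of side $\eps$. The \emph{slab} $\cC_j$ consists of the \emph{cells} $c=(t_{j-1},t_j]\times Q$. For such a cell we write $t_c=t_j$, $Q_c=Q$, $|c|=\eps^{d+2}$, and $x_c$ for the centre of $Q$. For a function $\varphi$ we put $\varphi(c)=\varphi(t_c,x_c)$. The cell containing $(t,x)$ is $c(t,x)$.

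An \emph{array} is a family $y=(y_c)$ indexed by the cells; it is identified with a step function. The array with entry $z$ at $c$ and zeros elsewhere is $e_cz$. Let
\[
K(c,c'):=G_{t_c-t_{c'}}(x_c,x_{c'})\1_{\{t_c>t_{c'}\}},\qquad U_c(y):=\sum_{c'}K(c,c')y_{c'}.
\]
Thus $U_c(y)$ depends only on the slabs before that of $c$. Since $t_c>t_{c'}$ implies $t_c-t_{c'}\ge\eps^2$, sums over cells compare with integrals. For $p\in[1,2]$ and $t_c>t_j$ we get
\begin{equation}\label{eq:discrete}
\sum_{c'\in\cC_j}\eps^dK(c,c')^p\le C(t_c-t_j)^{-d(p-1)/2},\qquad
\nn{c'\mapsto K(c,c')\1_{\{t_c-t_{c'}\le R^2\}}}\le CR^H .
\end{equation}

We fix $T\in\N$ and a constant $C_0\ge1$. Only times up to $T+2$ will matter. The letter $C$ denotes constants which may depend on the data and on the test functions, but never on $\eps$.

\section{Moment estimates}\label{se:moments}

\begin{Lemma}\label{le:moment}
Each predictable field $w$ satisfies $\E\big|\iint w\ud L\big|\le C\big(\E\nn{w}^\alpha\big)^{1/\alpha}$.
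\end{Lemma}

\begin{proof}
For the canonical noise this is \cite[Cor.\ 3]{KR}, which extends to predictable integrands by \cite{BR}. For the white noise we recall the argument of \cite{GM,Balan}. Let $A=\E\nn w^\alpha$ and $\tau>0$, and call a jump large if $|wz|>\tau$. A large jump occurs with probability at most $CA\tau^{-\alpha}$. The compensator of the large jumps has first moment at most $CA\tau^{1-\alpha}$. The rest of the integral has second moment at most $CA\tau^{2-\alpha}$. Hence $P(|\iint w\ud L|>2\tau)\le1\wedge CA\tau^{-\alpha}$, and integration over $\tau$ gives the claim.
\end{proof}

A \emph{control} is a pair $(\beta,a)$ of predictable fields with values in $\R^k$ and $\R^{k\times k}$ such that $|\beta|$, $|a|$ and $|a^{-1}|$ are at most $C_0$.

We enlarge the probability space by independent centred Gaussian vectors $g_c\in\R^k$ with covariance $\eps^{2(d+H)}\Id$, and let the filtration reveal $g_c$ at time $t_c$. These vectors provide smoothness below the mesh and disappear in the limit.

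A \emph{state} at time $s\in[t_{j-1},t_j)$ is an array $y$ which vanishes on all slabs after $\cC_j$. The \emph{controlled array} started at $(s,y)$ is $Y=y+Z$, where $Z_c=0$ for $t_c\le s$ and
\[
Z_c=\iint_{c\cap\{t>s\}}\big(\beta\ud t\ud x+a\ud L\big)+g_c\qquad\text{for }t_c>s .
\]

\begin{Lemma}\label{le:sums}
Let $w$ be a deterministic array of scalars or matrices. Then
\[
\E\Big|\sum_cw_cZ_c\Big|+\E\Big|\sum_cw_cg_c\Big|\le C\nn w,\qquad
\E\Big|\sum_cw_cg_c\Big|\le C\eps^{\chi}\sup_c|w_c|,
\]
where $\chi:=2/\alpha-1+d(1/q-1/2)>0$.
\end{Lemma}

\begin{proof}
The drift contributes at most $C\|w\|_{L^1}\le C\nn w$, and Lemma \ref{le:moment} applies to the stochastic integral. The Gaussian sum has first moment at most $C\eps^{d+H}(\sum_c|w_c|^2)^{1/2}$. This is at most $C\nn w$, because $d+H=2/\alpha+d/q$ and $\alpha,q\le2$. It is also at most $C\eps^\chi\sup|w_c|$, because there are $O(\eps^{-d-2})$ cells.
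\end{proof}

Given a finite $\R^k$-valued measure $v_0$ on $D$ and a control, let $v$ be a predictable version of
\begin{equation}\label{eq:linear}
v(t,x)=\int_DG_t(x,x')\,v_0(\mathrm dx')+\int_0^t\!\!\int_DG_{t-t'}(x,x')\big(\beta\ud t'\ud x'+a\ud L\big).
\end{equation}
By \eqref{eq:kernelnorm} and Lemma \ref{le:moment}, $v$ is integrable on $\Omega\times(0,T)\times D$.

A \emph{test function} is a smooth map $\psi$ with values in some $\R^{n\times k}$ and compact support in $(0,T)\times(0,1)^d$. We put $\langle v,\psi\rangle=\iint\psi v\ud t\ud x$ and
\[
\varphi(t',x'):=\int_{t'}^\infty\!\!\int_DG_{t-t'}(x,x')\psi(t,x)\ud x\ud t .
\]
The function $\varphi$ is smooth, has bounded derivatives, and vanishes for $t'\ge T$. By the stochastic Fubini theorem, \eqref{eq:linear} holds for almost all $(t,x)$ if and only if, for all $T$ and all test functions,
\begin{equation}\label{eq:tested}
\langle v,\psi\rangle=\int_D\varphi(0,x)\,v_0(\mathrm dx)+\iint\varphi\,\big(\beta\ud t\ud x+a\ud L\big).
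\end{equation}
Let $y^{v_0}$ be the state at time $0$ with entries $v_0(Q_c)$ for $c\in\cC_1$.

\begin{Lemma}\label{le:discr}
Let $v$ be given by \eqref{eq:linear}, and let $Y$ be the array started at $(0,y^{v_0})$ with the same control. There are $\kappa>0$ and $C$, independent of the control and of $v_0$, such that
\[
\E\Big|\langle v,\psi\rangle-\sum_c\varphi(c)Y_c\Big|
+\E\int_0^T\!\!\int_D1\wedge\big|v(t,x)-U_{c(t,x)}(Y)\big|\ud x\ud t\le C\big(1+|v_0|(D)\big)\eps^\kappa .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:tested} and Lemmas \ref{le:moment} and \ref{le:sums}, the first term is at most $C(1+|v_0|(D))(\eps+\eps^\chi)$.

For the second term let $2\eps\le R\le1$. Times $t\le R^2$ contribute at most $R^2$. Let $t>R^2$ and $c=c(t,x)$, and compare the kernels $G_{t-t'}(x,x')\1_{\{t'<t\}}$ and $K(c,c(t',x'))$. On $\{t'>t-R^2\}$ each has $\nn\cdot$-norm at most $CR^H$, by \eqref{eq:kernelnorm} and \eqref{eq:discrete}. On $\{t'\le t-R^2\}$ they are bounded by $CR^{-d}$ and differ by at most $C\eps R^{-d-1}$. Lemmas \ref{le:moment} and \ref{le:sums} give
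\[
\E|v(t,x)-U_c(Y)|\le C\big(R^H+(1+|v_0|(D))\,\eps R^{-d-1}+\eps^\chi R^{-d}\big).
\]
It remains to take for $R$ a small power of $\eps$.
\end{proof}

\section{Auxiliary analytical lemmas}\label{se:aux}

\subsection{Finite differences}

For a smooth function $f\colon\R^k\to\R$ put $[f]_1=\|\nabla f\|_\infty$. For $\gamma\in(1,2]$ let $[f]_\gamma$ be the H\"older seminorm of $\nabla f$ of order $\gamma-1$. With $\Delta_zf=f(\cdot+z)-f$, define
\[
\omega_N(f,\rho):=\sup_{|z|\le\rho}\|\Delta_z^Nf\|_\infty .
\]
We use the following form of Marchaud's inequality.

\begin{Lemma}\label{le:marchaud}
Let $N\ge3$ and $\gamma\in[1,2]$. Each bounded smooth function $f$ satisfies
\[
[f]_\gamma\le C\int_0^\infty\omega_N(f,\rho)\rho^{-\gamma-1}\ud\rho .
\]
\end{Lemma}

\begin{proof}
Let $f_i$, $i\in\mathbb Z$, be the Littlewood--Paley blocks of $f$. The integral is equivalent to the homogeneous Besov norm $\sum_i2^{i\gamma}\|f_i\|_\infty$; see \cite[Sec.\ 6.3]{BL}. Bernstein's inequality gives $[f_i]_\gamma\le C2^{i\gamma}\|f_i\|_\infty$. Since $f$ is bounded, the derivatives of its low-frequency remainder tend to zero uniformly, and we may sum over $i$.
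\end{proof}

\subsection{Moments of the noise in a box}\label{ss:box}

Fix $N\in\N$.

\begin{Lemma}\label{le:poly}
There are a power of two $\Lambda$ and a constant $C$ with the following property. Let $P$ be an $\R^k$-valued polynomial on $\R^p$, $p\in\{d,d+1\}$, of degree less than $N$ and with coefficient vector $\eta$. Split a closed unit cube containing the origin into $\Lambda^p$ congruent cubes. Then $|P|\ge|\eta|/C$ on at least one of them.
\end{Lemma}

\begin{proof}
By equivalence of norms, $\max|P|\ge|\eta|/C'$ and $\max|\nabla P|\le C'|\eta|$ on the unit cube, uniformly in its position. Choose $\Lambda$ large and take a small cube containing a maximum point of $|P|$.
\end{proof}

An \emph{admissible Gaussian array} on $\cC_j$ consists of independent centred Gaussian vectors $\xi_c$, $c\in\cC_j$, with covariances between $C_0^{-2}\eps^d\Id$ and $C_0^2\eps^d\Id$. It vanishes on the other slabs and is independent of $L$ and $g$. For $r\ge0$, the array $\sqrt r\xi$ represents one jump of the canonical noise. \emph{For the white noise we always take $r=0$.} The typical size of the noise in a box of side $\ell$ and duration $\ell^2$, together with this jump, is
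\[
m(\ell,r):=\ell^{d+H}+\sqrt r\,\ell^{d/2}.
\]

Let $c_*\in\cC_j$, let $\ell\ge\Lambda\eps$ be dyadic, and let $Q$ be the dyadic cube of side $\ell$ containing $Q_{c_*}$. Define
\[
B:=\{c:\ Q_c\subset Q,\ t_j\le t_c\le t_j+\ell^2\},\qquad B^+:=B\setminus\cC_j .
\]
Let $\pi(c)$ be the vector of all monomials of degree less than $N$ in the variables $\ell^{-2}(t_c-t_j)$ and $\ell^{-1}(x_c-x_{c_*})$. In particular, $\pi(c_*)=(1,0,\dots,0)$. For deterministic matrices $a_c$ with $|a_c|,|a_c^{-1}|\le C_0$, put
\begin{equation}\label{eq:Xi}
\Xi:=\sum_{c\in B^+}\pi(c)\otimes a_cL(c)+\sqrt r\sum_{c\in B\cap\cC_j}\pi(c)\otimes\xi_c .
\end{equation}
Let $O$ denote the rest of the noise. It consists of $g$, the vectors $\xi_c$ with $c\notin B$, and the restriction of $L$ to the cells outside $B^+$.

\begin{Lemma}\label{le:smooth}
For each measurable $\Psi$ with $|\Psi|\le1$, the function $\tilde f(z)=\E\,\Psi(\Xi+\pi(c_*)\otimes z,O)$ is smooth on $\R^k$ and satisfies $\|\nabla^N\tilde f\|_\infty\le C\,m(\ell,r)^{-N}$.
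\end{Lemma}

\begin{proof}
Write $m=m(\ell,r)$. For a vector $\eta$ dual to $\Xi$, let $P_\eta$ be the $\R^k$-valued polynomial with coefficients $\eta$, and put $v_c=a_c^\top P_\eta(c)$. Split $(t_j,t_j+\ell^2]$ into $\Lambda$ equal intervals $J_i$, and $Q$ into $\Lambda^d$ equal cubes. Since $\ell\ge\Lambda\eps$, each product of an interval and a cube is a union of cells. By Lemma \ref{le:poly},
\begin{equation}\label{eq:goodbox}
|v_c|\ge|\eta|/C\quad\text{for all cells in at least one of these products.}
\end{equation}

\emph{White noise.} As in \cite{SSW}, we use only the small jumps. Let $\Xi'$ be the contribution to $\Xi$ of the compensated jumps of size at most $m$. It is independent of $(\Xi-\Xi',O)$. Since $m^\alpha=\ell^{d+2}$, the characteristic function of $\Xi'/m$ is $e^{\Theta(\eta)}$ with
\[
\Theta(\eta)=\sum_{c\in B^+}\frac{|c|}{\ell^{d+2}}\int_{|z|\le1}\big(e^{i\langle v_c,z\rangle}-1-i\langle v_c,z\rangle\big)\,\nu(\mathrm dz).
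\]
Because the support of $\lambda$ spans $\R^k$, the real part of the integral is at most $-\min(|v_c|^2,|v_c|^\alpha)/C$. By \eqref{eq:goodbox}, $|e^{\Theta(\eta)}|\le C\exp(-|\eta|^\alpha/C)$. Each derivative of $\Theta$ is $O(1+|\eta|)$. Hence the densities of $\Xi'/m$ lie in a fixed bounded subset of the Schwartz space. The claim follows by differentiating the density.

\emph{Canonical noise.} We may assume $L=W(S(\cdot))$. Given $S$, the two sums in \eqref{eq:Xi} are Gaussian and independent of each other and of $O$. By \eqref{eq:goodbox}, the covariance of the first sum is at least $C^{-1}\ell^d\min_iS(J_i)\Id$, where $S(J_i)$ is the increment of $S$ over $J_i$. The variable $S(J_i)$ has the law of $(\ell^2/\Lambda)^{2/\alpha}S(1)$, and $S(1)$ has negative moments of all orders. Differentiating the Gaussian density gives
\[
\|\nabla^N\tilde f\|_\infty\le C\,\E\big[(\ell^d\min_iS(J_i))^{-N/2}\big]\le C\ell^{-N(d+H)} .
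\]

The second sum lives in the subspace of coordinates whose monomials do not contain the time variable. This subspace contains $\pi(c_*)\otimes z$. On it the covariance is at least $C^{-1}r\ell^d\Id$, by Lemma \ref{le:poly} with $p=d$. So we also have $\|\nabla^N\tilde f\|_\infty\le C(r\ell^d)^{-N/2}$. The smaller of the two bounds is at most $Cm^{-N}$.
\end{proof}

\section{Stochastic heat equation}\label{se:SHE}

Let $b\colon\R^k\to\R^k$ and $\sigma\colon\R^k\to\R^{k\times k}$, and let $u_0$ be a finite $\R^k$-valued measure on $D$.

\begin{Definition}
A \emph{weak solution} of \eqref{eq:SHE} with initial condition $u_0$ consists of a filtered probability space, a noise $L$ on it, and a predictable field $u$ such that, almost surely for almost all $(t,x)$,
\[
u(t,x)=\int_DG_t(x,x')\,u_0(\mathrm dx')+\int_0^t\!\!\int_DG_{t-t'}(x,x')\big(b(u(t',x'))\ud t'\ud x'+\sigma(u(t',x'))\ud L\big).
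\]
\emph{Uniqueness in law} holds if all weak solutions with the same initial condition have the same distribution in $L^1((0,T)\times D;\R^k)$ for every $T$.
\end{Definition}

Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item We have $\alpha\in(1,2)$. Either $L$ is the white noise and $\alpha<1+2/d$, or $L$ is the canonical noise and $\alpha<4/d$.
\item For all $z\in\R^k$, the matrix $\sigma(z)$ is invertible and $|b(z)|,|\sigma(z)|,|\sigma(z)^{-1}|\le C_0$.
\item There is $\theta\in(0,1]$ such that $|b(z)-b(z')|+|\sigma(z)-\sigma(z')|\le C_0|z-z'|^\theta$ for all $z,z'\in\R^k$.
\end{enumerate}

\begin{Theorem}\label{th:main}
Assume {\upshape(A1)--(A3)}. Then \eqref{eq:SHE} has a weak solution for every $u_0$, and uniqueness in law holds.

Moreover, for each test function $\psi$ there is a constant $C$ with the following property. Let $u$ be a weak solution with initial condition $u_0$. Let $v$ be given by \eqref{eq:linear} for some $v_0$ and some control $(\beta,a)$, on any probability space. Then each $\Phi\colon\R^n\to[-1,1]$ with Lipschitz constant at most $1$ satisfies
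\begin{equation}\label{eq:stability}
\big|\E\Phi(\langle u,\psi\rangle)-\E\Phi(\langle v,\psi\rangle)\big|
\le C\Big(|u_0-v_0|(D)+\E\int_0^T\!\!\int_D\big(|\beta-b(v)|+|a-\sigma(v)|\big)\ud x\ud t\Big).
\end{equation}
\end{Theorem}

In Subsection \ref{ss:scheme} we introduce the scheme and a quantity $M$ measuring the regularity of its value function. Subsection \ref{ss:local} bounds finite differences of the value function in terms of $M$. In Subsection \ref{ss:uniform} we deduce that $M$ is bounded uniformly in the mesh. The proof is completed in Subsection \ref{ss:proof}.

\begin{Remark}
The range of dimensions in (A1) cannot be enlarged. If $H\le0$, the norm in \eqref{eq:kernelnorm} is infinite at interior points $x$, and the stochastic convolution is undefined even for $\sigma=\Id$. For the canonical noise, the theorem covers $d=1,2$ for all $\alpha\in(1,2)$, and $d=3$ for $\alpha<4/3$. Here multiplication by $\sigma(u)$ is never Hilbert--Schmidt, so even the case $\theta=1$ lies outside \cite{KR,BTR,BCJR}.

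The theorem makes no claim about pathwise uniqueness, about unbounded domains, or about unbounded or degenerate coefficients such as the powers in \cite{Mytnik}.
\end{Remark}

\subsection{The scheme and its value function}\label{ss:scheme}

Fix $\psi$ and $\Phi$ as in the theorem, and put
\[
F(y):=\Phi\Big(\sum_c\varphi(c)y_c\Big).
\]
This function depends only on the cells with $t_c\le T$. The \emph{scheme} started at $(s,y)$ is the controlled array $Y$ whose control on each cell $c$ equals $\big(b(U_c(Y)),\sigma(U_c(Y))\big)$. It is constructed slab by slab, and its law does not depend on the probability space. Its \emph{value function} is $V(s,y):=\E F(Y)$.

Choose $\delta\in(0,2-\alpha)$ and then $N\in\N$ such that
\begin{equation}\label{eq:parameters}
(2d+8)\delta\le H\theta/2,\qquad \theta\delta N\ge d+4 .
\end{equation}
Let $s\in[t_{j-1},t_j)$ with $s<T$, let $y$ be a state at time $s$, let $c_*\in\cC_j$, and let $\xi$ be an admissible Gaussian array on $\cC_j$. We study the functions
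\begin{equation}\label{eq:f}
f(z):=\E\,V\big(s,\,y+\sqrt r\,\xi+e_{c_*}z\big),\qquad z\in\R^k .
\end{equation}
The vectors $g_{c_*}$ and $\sqrt r\xi_{c_*}$ are added to the coordinate $c_*$ before anything depends on that coordinate. So $f$ is the convolution of a function bounded by $1$ with a Gaussian density, and
\begin{equation}\label{eq:crude}
\|\nabla^if\|_\infty\le C_i\,m(\eps,r)^{-i}\qquad\text{for all }i\in\N .
\end{equation}
Let $M_\gamma(r)$ be the supremum of $[f]_\gamma$ over all $s$, $y$, $c_*$ and $\xi$. Define
\[
M:=\begin{cases}
M_1(0)+M_{\alpha+\delta}(0)&\text{for the white noise},\\[1mm]
M_1(0)+\int_0^\infty M_2(r)\,r^{-\alpha/2}\ud r&\text{for the canonical noise}.
\end{cases}
\]
By \eqref{eq:crude}, $M$ is finite for each $\eps$.

\begin{Lemma}\label{le:comparison}
Each controlled array $Y$ started at $(s,y)$, with $s<T$, satisfies
\[
|\E F(Y)-V(s,y)|\le CM\,\E\int_s^T\!\!\int_D\Big(\big|\beta-b(U_{c(t,x)}(Y))\big|+\big|a-\sigma(U_{c(t,x)}(Y))\big|\Big)\ud x\ud t .
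\]
\end{Lemma}

\begin{proof}
Fix a slab $\cC_j$ and the coordinates in the earlier slabs. Let $\beta$ and $a$ be measurable functions on $D$ obeying the bounds of a control. For a smooth function $\Gamma$ of the coordinates in $\cC_j$, put
\[
\cL_{\beta,a}\Gamma:=\sum_{c\in\cC_j}\Big\langle\int_{Q_c}\beta\ud x,\nabla_c\Gamma\Big\rangle+\cJ_a\Gamma .
\]
For the white noise,
\[
\cJ_a\Gamma(y):=\sum_{c\in\cC_j}\int_{Q_c}\int\Big(\Gamma(y+e_ca(x)z)-\Gamma(y)-\langle\nabla_c\Gamma(y),a(x)z\rangle\Big)\,\nu(\mathrm dz)\ud x .
\]
For the canonical noise,
\[
\cJ_a\Gamma(y):=\int_0^\infty\big(\E\,\Gamma(y+\sqrt r\xi^a)-\Gamma(y)\big)\,\nu_0(\mathrm dr),
\]
where $\xi^a$ is the admissible Gaussian array with covariances $\Sigma^a_c=\int_{Q_c}aa^\top\ud x$.

Within the slab, the scheme is a L\'evy process with generator $\cL_{\bar\beta,\bar a}$, where $(\bar\beta,\bar a)=(b(U_c(y)),\sigma(U_c(y)))$ on $Q_c$. The function $\bar V(y)=\E\,V(t_j,y+(g_c)_{c\in\cC_j})$ has bounded derivatives of all orders in the coordinates of $\cC_j$. Hence $V$ is a classical solution of $\partial_tV+\cL_{\bar\beta,\bar a}V=0$ on $[t_{j-1},t_j)$, with terminal value $\bar V$.

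Let $Y(t)$ be the part of $Y$ accumulated up to time $t$, and apply It\^o's formula to $V(t,Y(t))$ in each slab. By the definition of $\bar V$, adding the vectors $g_c$ at time $t_j$ does not change the expectation. Since $V(T,\cdot)=F$, we obtain
\begin{equation}\label{eq:ito}
\E F(Y)-V(s,y)=\E\int_s^T\big(\cL_{\beta(t),a(t)}-\cL_{\bar\beta,\bar a}\big)V(t,Y(t))\ud t .
\end{equation}
The drift part of the integrand is at most $M_1(0)\int_D|\beta-\bar\beta|\ud x$.

For the white noise, let $f(z)=V(t,y+e_cz)$. The mean value theorem gives
\[
|f(az)-f(\bar az)-\langle\nabla f(0),(a-\bar a)z\rangle|\le CM|a-\bar a|\min(|z|^{\alpha+\delta},|z|).
\]
The right side is $\nu$-integrable, because $\alpha>1$.

For the canonical noise, let $\xi^\tau$ be the admissible array with covariances $\tau\Sigma_c^a+(1-\tau)\Sigma_c^{\bar a}$. Gaussian interpolation gives
\[
\E V(t,y+\sqrt r\xi^a)-\E V(t,y+\sqrt r\xi^{\bar a})
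=\frac r2\int_0^1\sum_{c\in\cC_j}\Tr\Big((\Sigma_c^a-\Sigma_c^{\bar a})\,\E\nabla_c^2V(t,y+\sqrt r\xi^\tau)\Big)\ud\tau .
\]
In absolute value this is at most $CrM_2(r)\int_D|a-\bar a|\ud x$, and we integrate with respect to $\nu_0$.

In both cases $|(\cJ_a-\cJ_{\bar a})V|\le CM\int_D|a-\bar a|\ud x$, so the claim follows from \eqref{eq:ito}.
\end{proof}

\subsection{Local smoothing}\label{ss:local}

\begin{Proposition}\label{pr:local}
There are constants $\ell_1>0$ and $C$ such that the following holds for all $\eps$, all functions $f$ in \eqref{eq:f} and all dyadic $\ell\le\ell_1$. With $m=m(\ell,r)$ and $h=\ell^{-d}m$,
\[
\omega_N(f,\ell^\delta m)\le C(1+M)\,\ell^{d+2-(d+4)\delta}h^\theta .
\]
\end{Proposition}

\begin{proof}
Since $h\ge\ell^H\ge\ell^2$, condition \eqref{eq:parameters} gives
\begin{equation}\label{eq:negligible}
\ell^{\delta N}+(\ell^{\delta N}h)^\theta\le2\ell^{d+2}h^\theta .
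\end{equation}
If $\ell<\Lambda\eps$, then $m\le Cm(\eps,r)$. So \eqref{eq:crude} gives $\omega_N(f,\ell^\delta m)\le C\ell^{\delta N}$, which suffices.

Now let $\ell\ge\Lambda\eps$. Since $y$ is arbitrary, it is enough to estimate $\Delta_z^Nf(0)$ for $|z|\le\ell^\delta m$. We construct a function $\tilde f$ such that
\begin{equation}\label{eq:goal}
\|\nabla^N\tilde f\|_\infty\le Cm^{-N},\qquad
\sup_{|z|\le Nm}|f(z)-\tilde f(z)|\le C(1+M)\ell^{d+2-(d+4)\delta}h^\theta .
\end{equation}
Together with \eqref{eq:negligible}, this proves the proposition.

\emph{Step 1: the kernel far from the box.} Take $Q$, $B$ and $\pi$ from Subsection \ref{ss:box}. Put $R=\ell^{1-\delta}$, and choose $\ell_1$ so small that $R\ge2\sqrt d\,\ell$. Let
\[
B':=\{c:\ t_j\le t_c\le t_j+R^2,\ \dist(x_c,x_{c_*})\le R\}.
\]
Then $B\subset B'$, and the cells of $B'$ have total volume at most $CR^{d+2}$.

For each cell $c\notin B'$ with $t_c\ge t_j$ we define a polynomial $p_c$. If $t_c\le t_j+\ell^2$, let $p_c=0$. Otherwise let $p_c$ be the Taylor polynomial of degree $N-1$ of $(t',x')\mapsto G_{t_c-t'}(x_c,x')$ at $(t_j,x_{c_*})$. We claim that
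\begin{equation}\label{eq:far}
|K(c,c')-p_c(c')|\le CR^{-d}(\ell/R)^N\le C\ell^{\delta N-d}\qquad\text{for all }c'\in B .
\end{equation}
In the first case $\dist(x_c,x_{c'})\ge R/2$ and $t_c-t_{c'}\le\ell^2$, so \eqref{eq:far} follows from \eqref{eq:kernel}. In the second case, each $(t',x')\in[t_j,t_j+\ell^2]\times Q$ satisfies $t_c-t'\ge R^2/2$ or $\dist(x_c,x')\ge R/2$. The derivative $\partial_{t'}^i\partial_{x'}^\mu$ of the kernel is therefore $O(R^{-d-2i-|\mu|})$ on this set, and Taylor's theorem applies.

Similarly, let $\tilde\varphi$ be the Taylor polynomial of degree $N-1$ of $\varphi$ at $(t_j,x_{c_*})$. Then $|\varphi-\tilde\varphi|\le C\ell^N$ on $B$.

\emph{Step 2: an auxiliary control.} We define a controlled array $Y$ started at $(s,y+\sqrt r\xi+e_{c_*}z)$. Write
\[
\zeta:=Y-y=e_{c_*}z+\sqrt r\xi+Z .
\]
The control on a cell $c$ with $t_c\ge t_j$ is $(b(U_c'),\sigma(U_c'))$, where
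\[
U_c':=\begin{cases}
U_c(y)&\text{if }c\in B',\\[1mm]
U_c(y)+\displaystyle\sum_{c'\notin B}K(c,c')\zeta_{c'}+\sum_{c'\in B}p_c(c')\zeta_{c'}&\text{if }c\notin B'.
\end{cases}
\]
This control is predictable, because $p_c\ne0$ only if all cells of $B$ lie in slabs before that of $c$. Put
\[
F':=\Phi\Big(\sum_c\varphi(c)y_c+\sum_{c\notin B}\varphi(c)\zeta_c+\sum_{c\in B}\tilde\varphi(c)\zeta_c\Big),\qquad \tilde f(z):=\E F' .
\]

On $B'$ the control is deterministic and does not depend on $z$. With $a_c=\sigma(U_c(y))$ in \eqref{eq:Xi}, the moment vector $\sum_{c\in B}\pi(c)\otimes\zeta_c$ therefore equals $\Xi+\pi(c_*)\otimes z$ plus a function of $O$. The two sums over $B$ in the definitions of $U_c'$ and $F'$ are linear functions of this moment vector. By induction over the slabs, each $\zeta_c$ with $c\notin B$ is a function of the moment vector and of $O$, and this function does not depend on $z$. Hence
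\[
F'=\Psi\big(\Xi+\pi(c_*)\otimes z,\,O\big)
\]
for a measurable function $\Psi$ with $|\Psi|\le1$. Lemma \ref{le:smooth} gives the first bound in \eqref{eq:goal}.

\emph{Step 3: the cost of the auxiliary control.} Let $|z|\le Nm$. Apply Lemma \ref{le:comparison} conditionally on $\xi$, and use (A3). We obtain
\begin{equation}\label{eq:cost}
|f(z)-\tilde f(z)|\le\E|F(Y)-F'|+CM\sum_{t_j\le t_c\le T}|c|\,\big(\E|U_c(Y)-U_c'|\big)^\theta .
\end{equation}
By Lemma \ref{le:sums}, each deterministic array $w$ satisfies
\begin{equation}\label{eq:zeta}
\E\Big|\sum_{c'}w_{c'}\zeta_{c'}\Big|\le C\Big(m|w_{c_*}|+\sqrt r\Big(\sum_{c'\in\cC_j}\eps^d|w_{c'}|^2\Big)^{1/2}+\nn w\Big).
\end{equation}
If $w$ is supported in $B$, the right side is at most $Cm\max|w_{c'}|$. By Step 1, and since $\Phi$ is bounded and Lipschitz,
\[
\E|F(Y)-F'|\le C(\ell^Nm)^\theta,\qquad \E|U_c(Y)-U_c'|\le C\ell^{\delta N}h\quad\text{for }c\notin B' .
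\]
By \eqref{eq:negligible}, these terms contribute at most $C(1+M)\ell^{d+2}h^\theta$ to \eqref{eq:cost}.

For $c\in B'$ we have $U_c(Y)-U_c'=\sum_{c'}K(c,c')\zeta_{c'}$, where only cells with $t_j\le t_{c'}<t_c$ occur. This vanishes if $t_c=t_j$. Otherwise \eqref{eq:zeta} and \eqref{eq:discrete} give
\[
\E|U_c(Y)-U_c'|\le C\big(mK(c,c_*)+\sqrt r\,(t_c-t_j)^{-d/4}+R^H\big).
\]
We sum over $B'$. By symmetry of the kernel, $\sum_{c\in B'}|c|K(c,c_*)\le CR^2$. The second term is present only for the canonical noise, where $d\le3$, so its singularity is integrable in time. Thus
\[
\sum_{c\in B'}|c|\,\E|U_c(Y)-U_c'|\le CR^{d+2}\big(mR^{-d}+\sqrt rR^{-d/2}+R^H\big)\le CR^{d+2}\ell^{-2\delta}h .
\]
By Jensen's inequality, the cells of $B'$ contribute at most
\[
CMR^{d+2}(\ell^{-2\delta}h)^\theta\le CM\ell^{d+2-(d+4)\delta}h^\theta
\]
to \eqref{eq:cost}. This proves the second bound in \eqref{eq:goal}.
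\end{proof}

\subsection{The uniform Schauder estimate}\label{ss:uniform}

\begin{Proposition}\label{pr:uniform}
The quantity $M$ is bounded uniformly in $\eps$ and $\Phi$.
\end{Proposition}

\begin{proof}
Let $\ell_0\le\ell_1$ be dyadic, and put $\rho_\ell=\ell^\delta m(\ell,r)$. These radii decrease to $0$ with $\ell$, and $\rho_\ell\le C\rho_{\ell/2}$. Split the integral in Lemma \ref{le:marchaud} at the points $\rho_\ell$ with $\ell\le\ell_0$. For $\rho>\rho_{\ell_0}$ use $\omega_N\le2^N$, and for smaller $\rho$ use Proposition \ref{pr:local}. For $\gamma\in[1,2]$ this gives
\begin{equation}\label{eq:Mgamma}
M_\gamma(r)\le\frac{C(\ell_0)}{(1+r)^{\gamma/2}}+C(1+M)\sum_{\ell\le\ell_0}\ell^{d+2-(d+6)\delta}\,\frac{\big(\ell^{-d}m(\ell,r)\big)^\theta}{m(\ell,r)^{\gamma}} .
\end{equation}
The sum runs over dyadic $\ell$, and the second constant does not depend on $\ell_0$.

For $r=0$, the summand is $\ell$ raised to the power
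\[
d+2-\gamma(d+H)+H\theta-(d+6)\delta .
\]
For $\gamma=1$ this exponent is at least $H\theta/2$, by $H<2$ and \eqref{eq:parameters}. For the white noise we have $\alpha(d+H)=d+2$. So for $\gamma=\alpha+\delta$ the exponent is at least $H\theta-(2d+8)\delta\ge H\theta/2$.

For the canonical noise take $\gamma=2$. The substitution $r=\ell^{4/\alpha}\tau$ gives $m(\ell,r)=\ell^{d+H}(1+\sqrt\tau)$. Since $2(d+H)=d+4/\alpha$,
\[
\int_0^\infty\frac{(\ell^{-d}m(\ell,r))^\theta}{m(\ell,r)^2}\,r^{-\alpha/2}\ud r
=\ell^{H\theta-d-2}\int_0^\infty(1+\sqrt\tau)^{\theta-2}\tau^{-\alpha/2}\ud\tau .
\]
The last integral is finite because $\theta<\alpha<2$. After integration against $r^{-\alpha/2}\ud r$, the summand in \eqref{eq:Mgamma} is therefore at most $C\ell^{H\theta/2}$. The first term in \eqref{eq:Mgamma} is integrable as well.

For both noises we arrive at
\[
M\le C(\ell_0)+C\ell_0^{H\theta/2}(1+M),
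\]
with constants independent of $\eps$ and $\Phi$. Choose $\ell_0$ such that $C\ell_0^{H\theta/2}\le1/2$. As $M$ is finite, it follows that $M\le2C(\ell_0)+1$.
\end{proof}

\subsection{Proof of the main result}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) Let $v$ be as in the theorem, and let $Y$ be the array started at $(0,y^{v_0})$ with the same control. By (A2) and (A3),
\[
|b(v)-b(U_c(Y))|+|\sigma(v)-\sigma(U_c(Y))|\le C\big(1\wedge|v-U_c(Y)|\big)^\theta .
\]
Lemmas \ref{le:discr} and \ref{le:comparison} and Proposition \ref{pr:uniform} therefore give
\[
\limsup_{\eps\to0}\big|\E\Phi(\langle v,\psi\rangle)-V(0,y^{v_0})\big|\le C\,\E\int_0^T\!\!\int_D\big(|\beta-b(v)|+|a-\sigma(v)|\big)\ud x\ud t .
\]
A weak solution $u$ is of the form \eqref{eq:linear} with control $(b(u),\sigma(u))$, and for it the right side vanishes. Changing one coordinate at a time, we also have
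\[
|V(0,y^{u_0})-V(0,y^{v_0})|\le M_1(0)\sum_{c\in\cC_1}|(u_0-v_0)(Q_c)|\le C|u_0-v_0|(D).
\]
These estimates prove \eqref{eq:stability}.

(2) If $u$ and $v$ are weak solutions with the same initial condition, the right side of \eqref{eq:stability} is zero. So $\langle u,\psi\rangle$ and $\langle v,\psi\rangle$ have the same law for all $n$ and all $\psi$. These laws determine the distribution in $L^1((0,T)\times D;\R^k)$, which proves uniqueness in law.

(3) For existence, fix a probability space carrying the noise. Let $(\beta^\eps,a^\eps)$ be the control of the scheme started at $(0,y^{u_0})$, and let $u^\eps$ be the corresponding field \eqref{eq:linear}. By Lemma \ref{le:discr}, for every $T$,
\begin{equation}\label{eq:consistent}
\E\int_0^T\!\!\int_D\big(|\beta^\eps-b(u^\eps)|+|a^\eps-\sigma(u^\eps)|\big)\ud x\ud t\to0\qquad\text{as }\eps\to0 .
\end{equation}

Take a smooth function $\vartheta\colon\R\to[0,1]$ which vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Replace $G_t$ by $\vartheta(t/R^2)G_t$ in \eqref{eq:linear}. By \eqref{eq:kernelnorm} and Lemma \ref{le:moment}, this changes $u^\eps$ by at most $CR^H$ in $L^1(\Omega\times(0,T)\times D)$. For fixed $R$, the modified fields are bounded in $L^1(\Omega;W^{1,1}((0,T)\times D))$, again by Lemma \ref{le:moment}. By Rellich's theorem, $(u^\eps)$ is tight in $L^1((0,T)\times D)$ for every $T$.

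(4) Following \cite{KR}, we encode the noise by countably many random variables, namely the family $\mathbf L$ of all $L(c)$ with $c$ a cell of any mesh. Along a subsequence, $(u^\eps,\mathbf L)$ converges in law to a pair $(u,\mathbf L')$. The family $\mathbf L'$ has the law of $\mathbf L$, and so determines a noise $L'$ of the same type.

For each grid time $t$, the noise after $t$ is independent of the restrictions of $u^\eps$ and $L$ to $(0,t]$. This property passes to the limit. Hence $L'$ is a noise for the usual augmentation of the filtration generated by $u$ and $L'$.

For a field $w$, let $\Pi_iw$ be the step function on the grid of mesh $2^{-i}$ whose value on a cell is the mean of $w$ over the preceding cell with the same spatial cube. On the first slab let it be zero. Then $\Pi_iw\to w$ in $L^1((0,T)\times D)$, uniformly on compact sets. In particular, $u$ has a predictable version.

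The integral $\iint\Pi_i(\varphi\,\sigma(u^\eps))\ud L$ is a continuous function of $(u^\eps,\mathbf L)$. The integrands are bounded and tight in $L^1$. By Lemma \ref{le:moment}, this integral therefore converges to $\iint\varphi\,\sigma(u^\eps)\ud L$ in $L^1(\Omega)$ as $i\to\infty$, uniformly in $\eps$. The same convergence holds for $(u,L')$. Together with \eqref{eq:consistent}, this allows us to pass to the limit in \eqref{eq:tested}:
\[
\langle u,\psi\rangle=\int_D\varphi(0,x)\,u_0(\mathrm dx)+\iint\varphi\,\big(b(u)\ud t\ud x+\sigma(u)\ud L'\big)
\]
for all test functions $\psi$. Thus $u$ is a weak solution.
\end{proof}

\end{document}
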